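\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{A short proof of the finite dimensional approximation to pinned
Wiener measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu_x$ be Wiener measure on the paths of a Riemannian manifold $M$
that run from a base point $o$ to a point $x$. Zhehua Li constructed
measures $\nu^1_{\cP,x}$ on piecewise geodesic paths from $o$ to $x$,
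indexed by partitions $\cP$ of $[0,1]$. He proved that they converge to
$\nu_x$ on cylinder functions when $M$ is a symmetric space of non-compact
type. We give a short, self-contained proof of this theorem. At the
partition times the density of $\nu^1_{\cP,x}$ with respect to $\nu_x$ is
an explicit product, and a second moment computation shows that this
product tends to $1$. The proof applies to every Hadamard manifold of
bounded curvature, to all bounded continuous functions and to arbitrary
partitions. It also gives a total variation bound of order $|\cP|^{1/2}$,
uniformly in $x$.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a $d$-dimensional Hadamard manifold, that is, a complete
simply connected Riemannian manifold of non-positive sectional curvature.
We assume that the sectional curvature is at least $-N$ for some $N>0$. We
write $\rho$ for the distance, $dy$ for the volume measure and $p_t(x,y)$
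for the heat kernel of $\frac12\Delta$. Fix $o\in M$, and let $W_o(M)$ be
the space of continuous paths $\omega:[0,1]\to M$ with $\omega(0)=o$, with
the uniform topology.

For a partition $\cP=\{0=s_0<\dots<s_n=1\}$ put $t_i=s_i-s_{i-1}$ and
$|\cP|=\max_i t_i$. The \textbf{pinned Wiener measure} $\nu_x$ is the
measure on $\{\omega\in W_o(M):\omega(1)=x\}$ under which, for every $\cP$,
the points $x_i=\omega(s_i)$ have distribution
\begin{equation}\label{bridge}
\prod_{i=1}^n p_{t_i}(x_{i-1},x_i)\,dx_1\cdots dx_{n-1},
\qquad x_0=o,\quad x_n=x.
\end{equation}
Its total mass is $p_1(o,x)$. In terms of the energy
$E(\sigma)=\int_0^1|\sigma'(s)|^2ds$, it is informally the path integral
\begin{equation}\label{informal}
\delta_x(\sigma(1))\,\frac1Z\,e^{-E(\sigma)/2}\,\mathcal D\sigma .
\end{equation}

\subsection{Finite Dimensional Approximations}

One way to give \eqref{informal} a meaning is to restrict it to piecewise
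geodesics and let the mesh tend to zero. The next two definitions are due
to Andersson and Driver \cite{AD} and to Li \cite{Li}, respectively.

\begin{definition}[Approximate measure]
Let $H_\cP(M)$ be the manifold of paths in $W_o(M)$ that are geodesic on
each $[s_{i-1},s_i]$. Its tangent vectors at $\sigma$ are the continuous
fields $X$ along $\sigma$ that vanish at time $0$ and are Jacobi fields on
each of these intervals. Set
\[
\langle X,X\rangle_{G^1_\cP}
=\sum_{i=1}^n t_i\Big|\frac{\nabla X}{ds}(s_{i-1}+)\Big|^2,
\qquad
d\nu^1_\cP=(2\pi)^{-nd/2}e^{-E/2}\,d\vol_{G^1_\cP}.
\]
\end{definition}

\begin{definition}[Approximate pinned measure]
Let $E_1:H_\cP(M)\to M$ be the map $\sigma\mapsto\sigma(1)$, and let
$J_\cP=\sqrt{\det(E_{1*}E_{1*}^{tr})}$ be its normal Jacobian. Let
$G^1_{\cP,x}$ be the metric induced by $G^1_\cP$ on
$H_{\cP,x}(M)=E_1^{-1}(x)$. On $H_{\cP,x}(M)$ set
\[
d\nu^1_{\cP,x}
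=(2\pi)^{-nd/2}\,J_\cP^{-1}\,e^{-E/2}\,d\vol_{G^1_{\cP,x}}.
\]
\end{definition}

On compact manifolds, the convergence of $\nu^1_\cP$ to Wiener measure was
proved in \cite{AD}. Approaches through Chernoff's theorem are in
\cite{SWW,BP}, and non-compact manifolds are treated in \cite{Wu}. Li
\cite{Li} proved the pinned version on symmetric spaces of non-compact
type. He writes $\delta_x$ in divergence form, lifts vector fields to path
space, integrates by parts, and proves that the adjoints of the lifts
converge.

Closer to our method are the works of B\"ar \cite{Bar} and Ludewig
\cite{Lud}, which obtain the heat kernel of a compact manifold as a limit
of integrals over pinned piecewise geodesics. They use the short time
expansion of the heat kernel to build kernels whose error in a step of
length $t$ is $o(t)$, and then add up these errors. For an unpinned chain,
Xu et al.\ \cite[Appendix E]{Xu} bound the relative entropy error of each
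Gaussian step by means of a parametrix, and deduce a total variation
estimate.

Here a crude one-step estimate suffices. The ratio of the geodesic step
density to the heat kernel is $1+O(t)$ on the Gaussian scale, by the
Laplacian comparison theorem. It has mean exactly one, so its second moment
is $1+O(t^2)$, and these second moments can be multiplied along the
partition. Controlling a product of likelihood ratios factor by factor is
a classical idea, going back to Kakutani \cite{Kak}. The pinning is handled
by the standard device of cutting the bridge in two and reversing time on
the second piece. No heat kernel expansion, derivative of the curvature,
tightness argument or calculus on path space is needed, and no result of
\cite{Li} is used.

\subsection{Main Theorems}

\begin{theorem}\label{main}
Let $M$ be a Hadamard manifold with bounded sectional curvature. For every
$x\in M$ and every bounded continuous $f:W_o(M)\to\mathbb R$,
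\[
\lim_{|\cP|\to0}\int_{H_{\cP,x}(M)}f\,d\nu^1_{\cP,x}
=\int_{W_o(M)}f\,d\nu_x .
\]
\end{theorem}

\begin{remark}
The main theorem of \cite{Li} is the case in which the curvature tensor is
parallel, $\cP$ is equally spaced, and $f$ is a bounded $C^1$ cylinder
function with bounded differential. A parallel tensor has constant norm,
and such an $f$ is bounded and continuous. So Theorem \ref{main} contains
that result.
\end{remark}

Theorem \ref{main} follows from a quantitative statement. For
$\omega\in W_o(M)$, let $\pi_\cP\omega\in H_\cP(M)$ be the piecewise
geodesic that agrees with $\omega$ on $\cP$.

\begin{theorem}\label{rate}
There are constants $C,\delta>0$, depending only on $d$ and $N$, such that
for all $\cP$ with $|\cP|\le\delta$, all $x\in M$ and all bounded
measurable $f$,
\[
\Big|\int f\,d\nu^1_{\cP,x}-\int f\circ\pi_\cP\,d\nu_x\Big|
\le C\,|\cP|^{1/2}\sup|f| .
\]
\end{theorem}

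\subsection{Structure of the Paper}

Section \ref{prelim} compares the heat kernel with a Gaussian. Section
\ref{measures} computes the density of $\nu^1_{\cP,x}$. Section
\ref{convergence} contains the second moment estimate, and Section
\ref{proofs} deduces the two theorems.

\section{Preliminaries in Geometry and Probability}\label{prelim}

By the Cartan--Hadamard theorem each $\exp_x$ is a diffeomorphism. Let
$\theta(x,y)>0$ be its Jacobian at $\exp_x^{-1}y$. Besides this theorem
and the existence of $\nu_x$, we use the following textbook facts; see for
instance \cite[Chapters 3 and 4]{Hsu}.

\begin{fact}[Laplacian comparison]\label{laplace}
Fix $x\in M$ and let $r=\rho(x,\cdot)$. Away from $x$,
\[
\frac{d-1}{r}\;\le\;\Delta r
=\frac{d-1}{r}+\partial_r\log\theta(x,\cdot)
\;\le\;(d-1)\sqrt N\coth(\sqrt N r).
\]
\end{fact}

\begin{fact}[Heat kernel]
The kernel $p_t(x,y)$ is smooth, positive and symmetric, has the semigroup
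property, and is the transition density of Brownian motion. Since the Ricci
curvature is bounded below, Brownian motion does not explode:
$\int_M p_t(x,y)\,dy=1$.
\end{fact}

\begin{notation}
Put $a=(d-1)N/3$ and
\[
g_t(x,y)=(2\pi t)^{-d/2}e^{-\rho(x,y)^2/(2t)},
\qquad q_t(x,y)=\frac{g_t(x,y)}{\theta(x,y)}.
\]
Let $\xi$ denote a standard Gaussian vector in $T_xM$. By change of
variables, $q_t(x,y)\,dy$ is the law of $\exp_x(\sqrt t\,\xi)$. In
particular $\int_M q_t(x,y)\,dy=1$.
\end{notation}

\begin{lemma}\label{geometry}
Fix $x\in M$, and let $r=\rho(x,\cdot)$ and $h=\frac12\Delta(r^2)-d$. Then
\[
0\le h\le ar^2,\qquad 1\le\theta(x,\cdot)\le e^{ar^2/2}.
\]
Moreover $\theta$, and hence $q_t$, is symmetric in its two arguments.
\end{lemma}

\begin{proof}
We have $h=r\Delta r-(d-1)=r\,\partial_r\log\theta(x,\cdot)$. Fact
\ref{laplace} and the inequality $z\coth z\le1+z^2/3$ give the bounds on
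$h$. Since $\theta(x,x)=1$, integrating $h/r$ along rays gives the bounds
on $\theta$.

In a parallel orthonormal frame along the geodesic $[0,1]\to M$ from $x$ to
$y$, the Jacobi equation reads $Y''=\mathcal R(s)Y$ with $\mathcal R(s)$
symmetric. Let $A$ and $B$ be the matrix solutions with $A(0)=0$,
$A'(0)=I$ and $B(1)=0$, $B'(1)=-I$. The Wronskian
$(A')^{tr}B-A^{tr}B'$ is constant, so $B(0)=A(1)^{tr}$. Therefore
$\theta(y,x)=|\det B(0)|=|\det A(1)|=\theta(x,y)$.
\end{proof}

The upper bound in the next lemma is due to Debiard, Gaveau and Mazet
\cite{DGM}. The lower bound is an instance of the subsolution method of
Cheeger and Yau \cite{CY}. One computation proves both.

\begin{lemma}\label{heat}
Let $L_t(x,y)=\frac a2\big(\rho(x,y)^2+td\big)$. For all $t>0$,
\[
e^{-L_t}g_t\le p_t\le g_t .
\]
Consequently $|\log(q_t/p_t)|\le L_t$.
\end{lemma}

\begin{proof}
Fix $x$, and let $r$ and $h$ be as in Lemma \ref{geometry}. For
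$c\in\{0,a\}$ define the smooth function
$u_t=g_t(x,\cdot)\,e^{-c(r^2+td)/2}$. Using $|\nabla r^2|^2=4r^2$ and
$\Delta(r^2)=2(d+h)$, we find
\[
\frac{(\frac12\Delta-\partial_t)u}{u}
=\frac12\Big(\frac1t+c\Big)(cr^2-h)+\frac{cr^2}{2t}.
\]
By Lemma \ref{geometry} this is $\le0$ for $c=0$ and $\ge0$ for $c=a$.

Let $b$ be a Brownian motion started at $y$, and let $\eta>0$. The process
$u_{t+\eta-s}(b_s)$, $0\le s\le t$, is bounded. By It\^o's formula it is a
supermartingale for $c=0$ and a submartingale for $c=a$. Its initial value
is $u_{t+\eta}(y)$. With $z_\eta=\exp_x(\sqrt\eta\,\xi)$, its final
expectation is
\begin{equation}\label{final}
\int_M p_t(y,z)u_\eta(z)\,dz
=\E\Big[p_t(y,z_\eta)\,\theta(x,z_\eta)\,e^{-c\eta(|\xi|^2+d)/2}\Big].
\end{equation}
As $\eta\to0$, the expression in brackets tends pointwise to $p_t(y,x)$.

For $c=0$, Fatou's lemma now gives $p_t(y,x)\le g_t(x,y)$. In particular
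$p_t$ is bounded. For $c=a$, the expression in brackets in \eqref{final} is
at most $\sup p_t$ by Lemma \ref{geometry}. Bounded convergence then gives
$e^{-L_t(x,y)}g_t(x,y)\le p_t(y,x)$.

Finally, both $p_t/g_t$ and $q_t/g_t=1/\theta$ lie in $[e^{-L_t},1]$, which
proves the last assertion.
\end{proof}

\section{Approximate Pinned Measures}\label{measures}

Any two points of $M$ are joined by a unique geodesic, which depends
smoothly on them. So the vertex map
$\Phi(\sigma)=(x_1,\dots,x_n)$, $x_i=\sigma(s_i)$, is a diffeomorphism
from $H_\cP(M)$ onto $M^n$. It identifies $E_1$ with the last projection
and $H_{\cP,x}(M)$ with $M^{n-1}$. The following formulas are known in
essence; compare \cite[Section 5]{AD} and \cite[Section 4]{Lud}.

\begin{proposition}\label{product}
In vertex coordinates, with $x_0=o$,
\begin{align}
d\nu^1_\cP&=\prod_{i=1}^n q_{t_i}(x_{i-1},x_i)\,dx_1\cdots dx_n,
\label{free}\\
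d\nu^1_{\cP,x}&=\prod_{i=1}^n q_{t_i}(x_{i-1},x_i)\,dx_1\cdots dx_{n-1},
\qquad x_n=x.\label{pinned}
\end{align}
\end{proposition}

\begin{proof}
Send $X\in T_\sigma H_\cP(M)$ to the vectors
$v_i=\sqrt{t_i}\,\frac{\nabla X}{ds}(s_{i-1}+)$. This is a linear isometry
onto $\bigoplus_{i=1}^n T_{x_{i-1}}M$. Solving the Jacobi equation on
$[s_{i-1},s_i]$ gives
\[
X(s_i)=\sqrt{t_i}\,(d\exp_{x_{i-1}})\,v_i
+\big(\text{a linear function of }X(s_{i-1})\big),
\]
where the differential is taken at $\exp_{x_{i-1}}^{-1}x_i$. Hence $\Phi_*$
is block triangular, and its Jacobian is
\[
D=\prod_{i=1}^n t_i^{d/2}\,\theta(x_{i-1},x_i).
\]
Since $E(\sigma)=\sum_i\rho(x_{i-1},x_i)^2/t_i$, we have
$(2\pi)^{-nd/2}e^{-E/2}D^{-1}=\prod_i q_{t_i}(x_{i-1},x_i)$. This proves
\eqref{free}.

Next let $\sigma\in H_{\cP,x}(M)$ and
$V=\ker E_{1*}=T_\sigma H_{\cP,x}(M)$. The map $\Phi_*$ is also block
triangular from $V\oplus V^\perp$ to
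$\big(\bigoplus_{i<n}T_{x_i}M\big)\oplus T_xM$. The first diagonal block is
the differential of the vertex map $H_{\cP,x}(M)\to M^{n-1}$; call its
Jacobian $D_x$. The second is $E_{1*}|_{V^\perp}$, whose Jacobian is
$J_\cP$. Thus $D=D_xJ_\cP$, and
\[
J_\cP^{-1}\,d\vol_{G^1_{\cP,x}}
=(J_\cP D_x)^{-1}dx_1\cdots dx_{n-1}=D^{-1}dx_1\cdots dx_{n-1}.
\]
This proves \eqref{pinned}.
\end{proof}

These formulas also explain the factor $\delta_x$ in \eqref{informal},
which is the subject of the first theorem of \cite{Li}. The next corollary
is not needed later.

\begin{corollary}
The measure $\nu^1_{\cP,x}$ is finite. If $\delta_x^{(k)}$ are probability
densities on $M$ converging weakly to $\delta_x$, and $f$ is bounded and
continuous on $H_\cP(M)$, then
\[
\lim_{k\to\infty}\int\delta^{(k)}_x(\sigma(1))f(\sigma)\,d\nu^1_\cP(\sigma)
=\int f\,d\nu^1_{\cP,x}.
\]
\end{corollary}

\begin{proof}
In \eqref{pinned} the last factor is at most $(2\pi t_n)^{-d/2}$, and the
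others form a probability density. So $F(y)=\int f\,d\nu^1_{\cP,y}$ is
bounded, and it is continuous by dominated convergence. By Fubini's theorem
the integral on the left equals $\int_M\delta_x^{(k)}(y)F(y)\,dy$, which
tends to $F(x)$.
\end{proof}

\section{Convergence Result}\label{convergence}

Put $w_t=q_t/p_t$ and $\kappa=2^{d+2}a^2$.

\begin{lemma}[One step]\label{step}
If $2at\le1$, then for every $x\in M$,
\[
\int_M w_t(x,y)^2\,p_t(x,y)\,dy\le1+\kappa t^2 .
\]
\end{lemma}

\begin{proof}
Both $q_t(x,\cdot)$ and $w_t^{-1}q_t(x,\cdot)=p_t(x,\cdot)$ have integral
one. Hence, by Lemma \ref{heat},
\[
\int_M w_t^2\,p_t\,dy-1=\int_M\big(w_t+w_t^{-1}-2\big)q_t\,dy
\le\int_M(2\cosh L_t-2)\,q_t\,dy .
\]
At $y=\exp_x(\sqrt t\,\xi)$ we have $L_t=\lambda Z$, where
$\lambda=2at\le1$ and $Z=(|\xi|^2+d)/4$. The power series of $\cosh$ shows
that
\[
2\cosh(\lambda Z)-2\le\lambda^2(2\cosh Z-2)\le\lambda^2e^Z .
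\]
Since $\E\,e^Z=(e^{1/4}\sqrt2)^d\le2^d$, the lemma follows.
\end{proof}

\begin{proposition}[Many steps]\label{chain}
Let $\tau_1,\dots,\tau_k\in(0,\tau]$, where $\sum_j\tau_j\le1$ and
$2a\tau\le1$. For every $z_0\in M$,
\[
\int_{M^k}\Big(\prod_{j=1}^k w_{\tau_j}(z_{j-1},z_j)-1\Big)^2
\prod_{j=1}^k p_{\tau_j}(z_{j-1},z_j)\,dz_1\cdots dz_k
\le e^{\kappa\tau}-1 .
\]
\end{proposition}

\begin{proof}
Expand the square and integrate in the order $z_k,\dots,z_1$. The products
$\prod_j p_{\tau_j}$ and $\prod_j w_{\tau_j}p_{\tau_j}=\prod_j q_{\tau_j}$
have integral one. By Lemma \ref{step}, the product
$\prod_j w_{\tau_j}^2p_{\tau_j}$ has integral at most
$\prod_j(1+\kappa\tau_j^2)\le e^{\kappa\tau}$.
\end{proof}

\section{Proof of the Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{rate}]
Suppose that $|\cP|\le\frac12$ and $2a|\cP|\le1$, and put
$\varepsilon=(e^{\kappa|\cP|}-1)^{1/2}$. For $\omega\in W_o(M)$ write
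$x_i=\omega(s_i)$ and
\[
R(\omega)=\prod_{i=1}^n w_{t_i}(x_{i-1},x_i).
\]
Comparing \eqref{bridge} with \eqref{pinned} gives
\begin{equation}\label{density}
\int f\,d\nu^1_{\cP,x}=\int(f\circ\pi_\cP)\,R\,d\nu_x .
\end{equation}
It therefore suffices to bound $\|R-1\|_{L^1(\nu_x)}$.

Choose $m$ with $s_m\in[\frac14,\frac34]$. Write $R=R_1R_2$, where $R_1$
contains the factors with $i\le m$ and $R_2$ those with $i>m$. By Lemma
\ref{heat},
\begin{equation}\label{bounded}
p_s\le(2\pi s)^{-d/2}\le1\qquad\text{for }s\ge\tfrac14 .
\end{equation}

To estimate $\int(R_1-1)^2d\nu_x$, integrate out $x_{m+1},\dots,x_{n-1}$ in
\eqref{bridge}. The factors with $i>m$ collapse to $p_{1-s_m}(x_m,x)$,
which is at most $1$. What remains is the integral of Proposition
\ref{chain} for the chain $o,x_1,\dots,x_m$.

To estimate $\int(R_2-1)^2d\nu_x$, integrate out $x_1,\dots,x_{m-1}$
instead. The factors with $i\le m$ collapse to $p_{s_m}(o,x_m)\le1$. Since
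$p_t$ and $w_t$ are symmetric, what remains is the integral of Proposition
\ref{chain} for the reversed chain $x,x_{n-1},\dots,x_m$. Thus
\[
\|R_1-1\|_{L^2(\nu_x)}\le\varepsilon,\qquad
\|R_2-1\|_{L^2(\nu_x)}\le\varepsilon .
\]

Now $R-1=(R_1-1)(R_2-1)+(R_1-1)+(R_2-1)$, and $\nu_x$ has mass
$p_1(o,x)\le1$ by \eqref{bounded}. The Cauchy--Schwarz inequality gives
\[
\|R-1\|_{L^1(\nu_x)}\le\varepsilon^2+2\varepsilon\le C|\cP|^{1/2},
\]
with $C$ depending only on $\kappa$. Together with \eqref{density}, this
proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\omega\in W_o(M)$ and $s\in[s_{i-1},s_i]$,
\[
\rho\big(\pi_\cP\omega(s),\omega(s)\big)
\le\rho\big(\omega(s_i),\omega(s_{i-1})\big)
+\rho\big(\omega(s_{i-1}),\omega(s)\big).
\]
Since $\omega$ is uniformly continuous, $\pi_\cP\omega\to\omega$ uniformly
as $|\cP|\to0$. By bounded convergence,
$\int f\circ\pi_\cP\,d\nu_x\to\int f\,d\nu_x$. Theorem \ref{rate} completes
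the proof.
\end{proof}

\end{document}
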